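\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{definition}[theorem]{\bf Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{\bf Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\t{\mathfrak{t}}
\def\q{\mathfrak{q}}
\def\h{\mathfrak{h}}
\def\p{\mathfrak{p}}
\def\A{{\mathcal A}}
\def\U{{\mathcal U}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}

\title{Kirwan surjectivity for polynomial assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a Hamiltonian action of a torus $T$ on a compact symplectic manifold, Goertsches and Mare proved that the assignment Kirwan map of a circle in $T$ is surjective if the weights at each fixed point are linearly independent modulo collinearity. We replace this by a necessary and sufficient condition, for subtori of any dimension. Let the action be effective and $1\le d<\dim T$. The assignment Kirwan map is surjective for all $d$-dimensional subtori and all regular values if and only if, at each fixed point, any $d+2$ or fewer pairwise non-collinear weights that lie in an open half-space are linearly independent. It is then surjective at singular values too. The same condition with $d+1$ in place of $d+2$ is necessary and sufficient for the Tolman-Weitsman description of the kernel.
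\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Assignments were introduced by Ginzburg, Guillemin, and Karshon \cite{GGK} in their work on abstract moment maps. Guillemin, Sabatini, and Zara \cite{GSZ} studied the algebra of polynomial assignments, compared it with equivariant cohomology, and defined a Kirwan map for it. We use the pointwise definition due to Goertsches and Mare \cite{GM}. Let a compact torus $T$ act on a space $X$, and write $\t_p$ for the Lie algebra of the stabilizer of $p\in X$.

\begin{definition}\label{def:assign}
An {\rm assignment} on $X$ is a family of polynomials $A(p)\in S(\t_p^*)$, $p\in X$, such that $p\mapsto A(p)|_\h$ is locally constant on $X^H$ whenever $H\subset T$ is a subtorus with Lie algebra $\h$. The $S(\t^*)$-algebra of assignments is denoted by $\A_T(X)$.
\end{definition}

Now let $T$ act in a Hamiltonian way on a compact connected symplectic manifold $M$. Let $Q\subset T$ be a subtorus, with moment map $\Phi:M\to\q^*$. The {\it assignment Kirwan map} at $\mu\in\q^*$ is the restriction
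$$\kappa_\mu:\A_T(M)\to\A_T(\Phi^{-1}(\mu)).$$
If $\mu$ is a regular value, the target is isomorphic to the assignment algebra $\A_{T/Q}(\Phi^{-1}(\mu)/Q)$ of the symplectic quotient \cite[Theorem 7.4]{GM}. The corresponding map in equivariant cohomology is onto, by Kirwan \cite{Ki} and Goldin \cite{Gol}, and its kernel was found by Tolman and Weitsman \cite{TW} and Goldin \cite{Gol}.

Goertsches and Mare showed that $\kappa_\mu$ need not be onto. Their criterion \cite[Theorem 8.3]{GM} says that it is onto if $Q$ is a circle, $\mu$ is regular, and the weights at each fixed point are linearly independent modulo collinearity. They also record that surjectivity follows from work of Guillemin and Zara \cite{GZ} if the fixed points are isolated, any three weights at a fixed point are independent, and $Q$ is a generic circle acting freely on the level set \cite[Example 8.2]{GM}. For circles and regular values they determine the kernel as well \cite[Theorem 8.11]{GM}. Later work on assignments, such as \cite{SZ} and \cite{GTZ}, deals with generators of the module $\A_T(M)$. We know of no subsequent improvement of the results on $\kappa_\mu$.

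In this paper $Q$ has any dimension and $\mu$ may be singular. Both surjectivity and the shape of the kernel turn out to be governed by one number.

\begin{definition}\label{def:circuit}
A {\rm circuit} at a component $F$ of $M^T$ is a minimal linearly dependent set of weights at $F$ which has at least three elements. We denote by $c(M)$ the least cardinality of a circuit that lies in an open half-space $\{\alpha\in\t^*\mid\alpha(\xi)>0\}$. If there is no such circuit, $c(M):=\infty$.
\end{definition}

Thus the hypothesis of Goertsches and Mare is that there are no circuits at all. Our main result, Theorem \ref{thm:main}, says the following for effective actions.
\begin{itemize}
\item Let $1\le d<\dim T$. Then $\kappa_\mu$ is surjective for all $d$-dimensional $Q$ and all regular $\mu$ if and only if $c(M)>d+2$.
\item Let $1\le d\le\dim T$. Then the Tolman-Weitsman formula for $\ker\kappa_\mu$ holds for all $d$-dimensional $Q$ and all regular $\mu$ if and only if $c(M)>d+1$.
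\end{itemize}
The second inequality is automatic for $d=1$, which explains why the kernel theorem of \cite{GM} needs no hypothesis.

The ``if'' parts are proved in a stronger form in Sections \ref{sec:surj} and \ref{sec:kernel}. There the point $\mu$ is replaced by any closed convex set $K\subset\q^*$, and only those circuits are excluded which point towards $K$ in a suitable sense. With no hypothesis on the weights, we obtain explicit polynomials whose powers annihilate the cokernel. The ``only if'' parts are proved in Section \ref{sec:sharp}, together with an equivalence for a fixed generic $Q$. For a circle with $M^Q=M^T$ it reads: $\kappa_\mu$ is onto for all regular $\mu$ if and only if no fixed point has three coplanar, pairwise non-collinear weights of the same sign on $\q$.

The proofs rest on the convexity theorem. We view an assignment as a compatible family of polynomials indexed by the components of the sets $M^H$, and we order these components by the distance of their moment images from $K$. This is a combinatorial form of Kirwan's stratification. Each extension step is an interpolation problem. It has a canonical solution on the components that lie over the one-skeleton of a quotient, and a Chang-Skjelbred lemma valid at singular levels, proved in Section \ref{sec:cs}, takes care of the other components.

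\section{Basic facts}\label{sec:basic}

Throughout, $M$ is a compact connected symplectic manifold with a Hamiltonian $T$-action, not necessarily effective, and $\Psi:M\to\t^*$ is a moment map. For $\xi\in\t$ we set $\Psi^\xi:=\langle\Psi,\xi\rangle$. The letter $F$ always denotes a component of $M^T$, and $W_F\subset\t^*$ is the set of non-zero weights at $F$, without multiplicities. Signs are chosen so that $\Psi=\Psi(F)+\frac12\sum|z_i|^2\alpha_i$ in equivariant Darboux coordinates. Annihilators are denoted by $\perp$.

\subsection{Faces}
A {\it face} of $M$ is a connected component $N$ of a set $M^\h:=\{p\in M\mid\h\subset\t_p\}$, where $\h\subset\t$ is a linear subspace (for the terminology, cf.~\cite{AC}). We put
$$\t_N:=\bigcap_{p\in N}\t_p,\qquad L_N:=\t_N^\perp\subset\t^*,\qquad \rk N:=\dim L_N.$$
Then $\t_N$ is the Lie algebra of a subtorus and $N$ is a component of $M^{\t_N}$. There are finitely many faces. Each is a compact connected Hamiltonian $T$-manifold, so it contains some $F$, and its own faces are the faces of $M$ contained in it. The smallest face containing a point $p$ is the component $N(p)$ of $M^{\t_p}$ through $p$, and $\t_{N(p)}=\t_p$.

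Linearization of the action gives the following two facts.
\begin{itemize}
\item[(F1)] The map $N\mapsto L_N$ is an isomorphism from the poset of faces containing $F$ onto the poset of subspaces spanned by subsets of $W_F$. Its inverse sends $L$ to the component $N(F,L)$ of $M^{L^\perp}$ containing $F$. The weights of $N$ at $F$ form the set $W_F\cap L_N$.
\item[(F2)] The set $\{\alpha|_{\t_N}\mid\alpha\in W_F\setminus L_N\}$ is the same for all $F\subset N$, since it is the set of weights of $\t_N$ on the normal bundle of $N$.
\end{itemize}
We use the convexity theorem of Atiyah and Guillemin-Sternberg in the following form, see \cite{At}, \cite{GS}, and also \cite{Sj}.
\begin{itemize}
\item[(F3)] For each face $N$, the set $\Psi(N)$ is a convex polytope and the fibers of $\Psi|_N$ are connected.
\item[(F4)] If $F\subset N$, then $\Psi(N)$ is contained in $\Psi(F)+\cone(W_F\cap L_N)$, and the two sets agree near $\Psi(F)$.
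\end{itemize}
In particular, the affine hull of $\Psi(N)$ is parallel to $L_N$. By (F3) and compactness, the preimage in $N$ of a closed convex subset of $\t^*$ is connected or empty. For $\xi\in\t$ we set
$$N_\xi:=\{p\in N\mid\Psi^\xi(p)=\min\nolimits_N\Psi^\xi\}.$$
This is a connected subset of $N^{\bR\xi}$, on which $\Psi^\xi$ is locally constant. Hence $N_\xi$ is a component of $N^{\bR\xi}$, and so it is a face of $M$. In other words, the preimage in $N$ of a non-empty face of the polytope $\Psi(N)$ is a face of $M$.

\subsection{Preimages of convex sets}
Let $\q\subset\t$ be a linear subspace. We do not require it to be the Lie algebra of a subtorus. Let $\pi:\t^*\to\q^*$ be the projection and $\Phi:=\pi\circ\Psi$. The letter $K$ always denotes a non-empty closed convex subset of $\q^*$. We write $M_K:=\Phi^{-1}(K)$ and consider the restriction map
$$\kappa_K:\A_T(M)\to\A_T(M_K).$$
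Let $\U_K$ be the set of faces that meet $M_K$. If $K=\{\mu\}$, we use the subscript $\mu$.

A family of polynomials $A(N)\in S(\t_N^*)$, indexed by some set of faces, is called {\it compatible} if $A(N)|_{\t_{N'}}=A(N')$ whenever $N\subset N'$ both belong to that set.

\begin{lemma}\label{lem:faces}
The algebra $\A_T(M_K)$ is isomorphic to the algebra of compatible families on $\U_K$, by means of $A(N):=A(p)|_{\t_N}$ for any $p\in N\cap M_K$.
\end{lemma}

\begin{proof}
The set $N\cap M_K$ is connected and is fixed by the subtorus $\exp\t_N$. So $A(N)$ does not depend on $p$, and the resulting family is compatible. Conversely, given a compatible family, put $A(p):=A(N(p))$. If $N$ is a component of $M^H$ and $p\in N\cap M_K$, then $N(p)\subset N$, whence $A(p)|_\h=A(N)|_\h$. Thus $A$ is an assignment. The two constructions are mutually inverse.
\end{proof}

We use this identification from now on.

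\section{A Chang-Skjelbred lemma for convex sets}\label{sec:cs}

The {\it excess} of a face $N$ is $\epsilon(N):=\dim(L_N\cap\ker\pi)$. It is monotone with respect to inclusion, and
\begin{equation}\label{eq:rank}
\rk N=\dim\Phi(N)+\epsilon(N).
\end{equation}
Let $\U_K^1$ consist of the faces in $\U_K$ of excess at most one.

\begin{proposition}\label{prop:cs}
(a) Each face in $\U_K$ contains a face in $\U_K$ of excess zero.

(b) Each compatible family on $\U^1_K$ extends uniquely to a compatible family on $\U_K$.
\end{proposition}

For $\q=0$ the excess is the rank, and one recovers the Hamiltonian case of \cite[Proposition 5.3]{GM}, the assignment version of the lemma of Chang and Skjelbred \cite{CS}.

\begin{proof}
(a) Fix $y\in K$. For $N\in\U_y$ consider the polytope $\Delta(N):=\Psi(N)\cap\pi^{-1}(y)$. Given a vertex $z$ of $\Delta(N)$, let $N[z]$ be the preimage in $N$ of the smallest face of the polytope $\Psi(N)$ that contains $z$. Then $z$ is in the relative interior of $\Psi(N[z])$. It follows that $\epsilon(N[z])=0$, for otherwise $z$ would be the midpoint of a segment in $\Delta(N)$.

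(b) Fix $P\in\U_K$. Consider the faces in $\U^1_K$ that are contained in $P$, and the equivalence relation on them generated by inclusion. We claim that there is exactly one equivalence class. This suffices: if $A$ is a compatible family on $\U_K^1$, then $A(P):=A(N)|_{\t_P}$ is independent of the choice of $N\in\U^1_K$ with $N\subset P$, and this defines the unique compatible extension.

{\it Case 1: $K=\{y\}$.} We imitate the simplex method. Choose $\eta\in\t$ which attains its minimum on $\Delta(P)$ at a single vertex $z_0$. Call a face $N\subset P$ {\it basic} if $\epsilon(N)=0$ and $\Delta(N)$ consists of a point $z$ in the relative interior of $\Psi(N)$. By the proof of (a), it is enough to show that each basic $N$ is equivalent to $P[z_0]$. We use induction on $\langle z,\eta\rangle$, which takes finitely many values.

If $z=z_0$, pick $p\in N$ with $\Psi(p)=z_0$. Then $p\in P[z_0]$, so the face $N(p)\in\U^1_y$ is contained in both $N$ and $P[z_0]$.

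Let $z\ne z_0$, and pick $F\subset N$. As $z-\Psi(F)\in L_N$, fact (F4) gives
$$z_0-z\in L_N+\cone(W_F\cap L_P).$$
Set $\tilde\pi:=(\pi,\eta):\t^*\to\q^*\oplus\bR$ and apply Carath\'eodory's theorem for cones in the quotient of $\q^*\oplus\bR$ by $\tilde\pi(L_N)$. We obtain $\alpha_1,\ldots,\alpha_s\in W_F\cap L_P$ whose images in this quotient are linearly independent, and a vector
$$v\in L_N+\cone(\alpha_1,\ldots,\alpha_s)\quad\text{with}\quad\tilde\pi(v)=\tilde\pi(z_0-z).$$
Thus $\pi(v)=0$ and $\langle v,\eta\rangle<0$. Since $\pi$ is injective on $L_N$, the map $\tilde\pi$ is injective on $L:=L_N+\sum_i\bR\alpha_i$. Hence $R:=N(F,L)$ has excess at most one, and $N\subset R\subset P$.

The convex cone $\bR_{\ge0}(\Psi(R)-z)$ contains $L_N$, because $N$ is basic. By (F4) it contains $\Psi(F)+t\alpha_i-z$ for small $t>0$. So it contains each $\alpha_i$, and therefore $v$. Consequently $z+tv\in\Delta(R)$ for some $t>0$, and $\Delta(R)$ has a vertex $z'$ with $\langle z',\eta\rangle<\langle z,\eta\rangle$. Now $N\subset R\supset R[z']$, and the induction hypothesis applies to $R[z']$.

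{\it Case 2: $K$ arbitrary.} For each equivalence class, form the union of the sets $\Phi(N)\cap K$ with $N$ in that class. These finitely many unions are closed and non-empty. They cover $\Phi(P)\cap K$ by the proof of (a), and they are pairwise disjoint by Case 1. Since $\Phi(P)\cap K$ is convex, there is only one class.
\end{proof}

\section{Kirwan surjectivity}\label{sec:surj}

\subsection{A surjectivity criterion}
For $\xi\in\q$ put $h_K(\xi):=\sup_{y\in K}\langle y,\xi\rangle\in\bR\cup\{\infty\}$. We say that a circuit $\Gamma$ at $F$ {\it points towards} $K$ if there is $\xi\in\q$ such that
$$\Psi^\xi(F)>h_K(\xi),\qquad\alpha(\xi)\le0\ \text{ for all }\alpha\in\Gamma,$$
and $\alpha(\xi)<0$ for at least one $\alpha\in\Gamma$. For an integer $m$ we consider the following condition on $(M,\q,K)$.

\medskip
\noindent{\bf Assumption $(*_m)$.} No circuit with at most $m$ elements points towards $K$.
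\medskip

The assumption is empty for $m\le2$. It is preserved when $M$ is replaced by a face, and also when $(\q,K)$ is replaced by $(\q',K')$, where $\q'\subset\q$ and $K'$ contains the projection of $K$.

\begin{theorem}\label{thm:surj}
Let $d\ge\dim\Phi(M)$, for instance $d=\dim\q$. If Assumption $(*_{d+2})$ holds, then $\kappa_K:\A_T(M)\to\A_T(M_K)$ is surjective.
\end{theorem}

The proof uses three lemmas. The first is an elementary interpolation statement. The use of three-independence, and of polynomials in a variable singled out by $\xi$, goes back to \cite{GZ}.

\begin{lemma}\label{lem:interp}
Let $V$ be a finite-dimensional real vector space, $\xi\in V$, and let $\beta_1,\ldots,\beta_k\in V^*$ be distinct with $\beta_i(\xi)=1$. Let $g_i$ be a polynomial on $\ker\beta_i$. There is at most one $f\in S(V^*)$ such that
$$f|_{\ker\beta_i}=g_i\ \text{ for all }i\qquad\text{and}\qquad\partial_\xi^kf=0.$$
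Such an $f$ exists if any three of the $\beta_i$ are linearly independent and $g_i=g_j$ on $\ker\beta_i\cap\ker\beta_j$ for all $i,j$.
\end{lemma}

\begin{proof}
Choose linear coordinates on $V$ such that $\partial_\xi=\partial/\partial x_1$. The product $e:=\beta_1\cdots\beta_k$ is monic of degree $k$ in $x_1$, and its factors are pairwise non-proportional. The difference of two solutions is a multiple of $e$ of degree less than $k$ in $x_1$, hence zero.

For existence it suffices to find $f$ with the prescribed restrictions, since we can then pass to its remainder modulo $e$. By induction, let $f'$ restrict to $g_i$ for all $i<k$. The polynomial $g_k-f'|_{\ker\beta_k}$ vanishes on the hyperplanes $\ker\beta_i\cap\ker\beta_k$, $i<k$, of $\ker\beta_k$, and these are distinct. So it is the restriction of $\beta_1\cdots\beta_{k-1}u$ for some $u\in S(V^*)$. Take $f:=f'+\beta_1\cdots\beta_{k-1}u$.
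\end{proof}

If $M_K$ is empty, the theorem is trivial. So we assume that $M_K\neq\emptyset$, and we identify $\q$ with $\q^*$ by an inner product. For a face $N$, the set $\Phi(N)-K$ of differences is closed and convex. Let $\xi(N)$ be its unique shortest vector. Then $\rho(N):=|\xi(N)|$ is the distance from $\Phi(N)$ to $K$, and $N\subset N'$ implies $\rho(N)\ge\rho(N')$.

Fix $r>0$. Call a face $N$ {\it old} if $\rho(N)<r$ and {\it new} if $\rho(N)=r$. Together, the old and new faces form $\U_{K_r}$, where $K_r$ is the closed $r$-neighborhood of $K$. For a new face $N$ with $\xi=\xi(N)$, let $C(N)$ be the component of $M^{\bR\xi}$ that contains $N_\xi$.

\begin{lemma}\label{lem:new}
Let $N$ be new and $\xi=\xi(N)$.
\begin{itemize}
\item[(a)] The minimum of $\Psi^\xi$ on $N$ is $b:=h_K(\xi)+r^2$.
\item[(b)] If $\Psi^\xi\ge b$ on a face $N'$, then $\rho(N')\ge r$, and equality implies $\xi(N')=\xi$.
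\item[(c)] The faces $N_\xi$ and $C(N)$ are new.
\item[(d)] If $N'\supset N$ is new, then $\xi(N')=\xi$, $N_\xi\subset N'_\xi$, and $C(N')=C(N)$.
\item[(e)] Let $F\subset N_\xi$. A face $N'\supset N$ is old if and only if some $\alpha\in W_F\cap L_{N'}$ has $\alpha(\xi)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) As $\xi$ is the shortest vector of the convex set $\Phi(N)-K$, the minimum of $\langle\,\cdot\,,\xi\rangle$ on that set is $r^2$.

(b) We have $\langle\xi(N'),\xi\rangle\ge r^2=|\xi|^2$. Apply the Cauchy-Schwarz inequality.

(c) Pick $p\in N$ with $\Phi(p)-\xi\in K$. Then $\Psi^\xi(p)\le b$, so $p\in N_\xi\subset C(N)$. Both faces therefore have $\rho\le r$, and (b) gives $\rho\ge r$.

(d) The vector $\xi$ lies in $\Phi(N')-K$ and has length $\rho(N')$, so it equals $\xi(N')$. By (a), $\Psi^\xi$ has the same minimum on $N$ and on $N'$, which gives the other two claims.

(e) If there is no such $\alpha$, then $\Psi^\xi\ge b$ on $N'$ by (F4), and $N'$ is new by (b). If there is one, then $\Psi^\xi$ takes values below $b$ on $N'$ by (F4). So $N'$ is not new, by (d) and (a).
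\end{proof}

The faces $C(N)$ with $N$ new will be called {\it critical}. Let $C$ be critical and $\xi=\xi(C)$. By (c) and (d), $C$ is a component of $M^{\bR\xi}$, and all new faces $N\subset C$ have $\xi(N)=\xi$ and $N_\xi=N$. Since $M$ is old, $C\ne M$. So $\Psi^\xi$ is constant on $C$ but not on $M$, and
\begin{equation}\label{eq:drop}
\dim\Phi(C)\le\dim\Phi(M)-1.
\end{equation}
For any face $N\subset C$ we have $\xi\in\t_N$. Choose $F\subset N$ and put
$$D_N:=\left\{\frac{\alpha|_{\t_N}}{\alpha(\xi)}\ \middle|\ \alpha\in W_F,\ \alpha(\xi)<0\right\}\subset\t_N^*.$$
By (F2) this set does not depend on $F$. For $N\subset N'\subset C$, restriction maps $D_N$ onto $D_{N'}$.

Let $\beta\in D_N$ come from the weight $\alpha$, and let $N\langle\beta\rangle$ be the component of $M^{\ker\beta}$ containing $N$. It equals $N(F,L_N+\bR\alpha)$, so $\t_{N\langle\beta\rangle}=\ker\beta$. By Lemma \ref{lem:new}(e), if $N\subset C$ is new and $N'\supset N$, then
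\begin{equation}\label{eq:old}
N'\text{ is old}\iff N'\supset N\langle\beta\rangle\text{ for some }\beta\in D_N.
\end{equation}
The assumption on circuits enters through the next lemma.

\begin{lemma}\label{lem:indep}
Assume $(*_m)$. Let $C$ be critical, $F\subset N\subset C$, and $j\le m-\rk N$. Then any $j$ distinct elements of $D_F$ have linearly independent restrictions to $\t_N$.
\end{lemma}

\begin{proof}
Let these elements come from $\alpha_1,\ldots,\alpha_j\in W_F$, and let $E\subset W_F$ be a basis of $L_N$. The $\alpha_i$ are negative on $\xi$ and pairwise non-collinear, while the elements of $E$ vanish on $\xi$. Hence no two elements of $E\cup\{\alpha_1,\ldots,\alpha_j\}$ are collinear. If this set were dependent, it would contain a circuit $\Gamma$, with $|\Gamma|\le m$ and $\Gamma\not\subset E$. As $\Psi^\xi(F)=h_K(\xi)+r^2$, this circuit would point towards $K$.
\end{proof}

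\begin{proof}[Proof of Theorem \ref{thm:surj}]
The function $\rho$ takes finitely many values, and $\U_K=\{\rho=0\}$. So it is enough to show, for each $r>0$, that a compatible family $A$ on the old faces extends to $\U_{K_r}$.

Fix a critical face $C$ and let $\xi=\xi(C)$. By (\ref{eq:rank}) and (\ref{eq:drop}), each face $N\subset C$ satisfies $\rk N\le d-1+\epsilon(N)$. Lemma \ref{lem:indep} with $m=d+2$ therefore gives:
\begin{itemize}
\item[(i)] if $\epsilon(N)\le1$, then $D_F\to D_N$ is bijective for every $F\subset N$;
\item[(ii)] if $\epsilon(N)=0$, then any three elements of $D_N$ are linearly independent.
\end{itemize}
Let $N\subset C$ be new with $\epsilon(N)\le1$. By a {\it solution at $N$} we mean a polynomial $f\in S(\t_N^*)$ such that
$$f|_{\ker\beta}=A(N\langle\beta\rangle)\ \text{ for all }\beta\in D_N\qquad\text{and}\qquad\partial_\xi^{|D_N|}f=0.$$
By Lemma \ref{lem:interp} there is at most one solution at $N$.

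If $\epsilon(N)=0$, a solution exists. Indeed, let $\beta,\beta'\in D_N$ come from $\alpha,\alpha'\in W_F$. The old face $N(F,L_N+\bR\alpha+\bR\alpha')$ contains $N\langle\beta\rangle$ and $N\langle\beta'\rangle$, and its isotropy algebra is $\ker\beta\cap\ker\beta'$. So $A(N\langle\beta\rangle)$ and $A(N\langle\beta'\rangle)$ agree on this subspace, and by (ii) Lemma \ref{lem:interp} applies.

Next, let $N\subset N'\subset C$ be new faces of excess at most one. Then a solution $f$ at $N$ restricts to a solution at $N'$. The condition on $\partial_\xi$ holds because $|D_N|=|D_{N'}|$ by (i). Moreover, each $\beta'\in D_{N'}$ is the restriction of some $\beta\in D_N$, and $N\langle\beta\rangle\subset N'\langle\beta'\rangle$. Hence
$$f|_{\ker\beta'}=A(N\langle\beta\rangle)|_{\ker\beta'}=A(N'\langle\beta'\rangle).$$

We now apply Proposition \ref{prop:cs} to $(C,\q,K_r)$. Since $C$ is new, its faces that meet $M_{K_r}$ are exactly the new faces contained in it. By part (a) and the two preceding paragraphs, there is a solution at every new $N\subset C$ with $\epsilon(N)\le1$. By uniqueness these solutions are compatible. By part (b) they extend to a compatible family $f_C$ on all new faces contained in $C$.

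Having done this for every critical face, we define
$$A(N):=f_{C(N)}(N_\xi)|_{\t_N}\qquad\text{for $N$ new and }\xi=\xi(N).$$
It remains to check compatibility for $N\subset N'$ with $N$ new. If $N'$ is new, it follows from Lemma \ref{lem:new}(d). If $N'$ is old, choose a new face $N_0\subset N_\xi$ of excess zero. By (\ref{eq:old}), $N'$ contains some $N_0\langle\beta\rangle$, and so
\[
A(N)|_{\t_{N'}}=f_{C(N)}(N_0)|_{\t_{N'}}=A(N_0\langle\beta\rangle)|_{\t_{N'}}=A(N').\qedhere
\]
\end{proof}

\subsection{The cokernel}
By localization, Theorem \ref{thm:surj} gives information about every Hamiltonian action.

\begin{corollary}\label{cor:coker}
Let $d=\dim\q$, and let $\Gamma_1,\ldots,\Gamma_l$ be the circuits with at most $d+2$ elements that point towards $K$. If $g\in S(\t^*)$ vanishes on $\Gamma_1^\perp\cup\cdots\cup\Gamma_l^\perp$, then a power of $g$ annihilates the cokernel of $\kappa_K$.
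\end{corollary}

\begin{proof}
By Lemma \ref{lem:faces}, $\A_T(M_K)$ is the kernel of a map
$$\bigoplus_{N}S(\t_N^*)\to\bigoplus_{N\subset N'}S(\t_{N'}^*),\qquad N,N'\in\U_K,$$
and similarly for $\A_T(M)$. In particular the cokernel of $\kappa_K$ is finitely generated. So it suffices to show that $\kappa_K$ is onto after localization at any prime ideal $\p\subset S(\t^*)$ with $g\notin\p$.

Set $\h:=(\p\cap\t^*)^\perp$. The localization of $S(\t_N^*)=S(\t^*)/(L_N)$ is zero unless $L_N\subset\p$, that is, unless $N\subset M^\h$. Localization is exact, so the localized map is the direct sum of the localized maps $\kappa_K$ of the components of $M^\h$. All weights of these components lie in $\p$. No $\Gamma_i$ lies in $\p$, since $g$ belongs to the ideal generated by $\Gamma_i$. Thus each component satisfies $(*_{d+2})$, and Theorem \ref{thm:surj} applies.
\end{proof}

\section{The kernel of the Kirwan map}\label{sec:kernel}

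For $\xi\in\q$ define the ideal
$$\K_\xi:=\{A\in\A_T(M)\mid A(F)=0\text{ for all $F$ with }\Psi^\xi(F)\le h_K(\xi)\}.$$
On any face, $\Psi^\xi$ attains its minimum at a fixed point. Hence $\K_\xi$ consists of the assignments that vanish on the whole set $\{\Psi^\xi\le h_K(\xi)\}$. This set contains $M_K$, so $\K_\xi\subset\ker\kappa_K$.

\begin{theorem}\label{thm:kernel}
Let $d=\dim\q\ge1$. If Assumption $(*_{d+1})$ holds, then
\begin{equation}\label{eq:tw}
\ker\kappa_K=\sum_{\xi\in\q}\K_\xi.
\end{equation}
\end{theorem}

For a circle and a regular value this is \cite[Theorem 8.11]{GM}. For $d\ge2$ we follow the scheme of \cite{TW}, with the Euler class of the negative bundle replaced by a product in which proportional weights are counted once.

\begin{proof}
If $M_K=\emptyset$, some $\xi$ strictly separates $\Phi(M)$ from $K$, and $\K_\xi=\A_T(M)$. So let $M_K\ne\emptyset$.

Suppose that $d=1$. Identify $\q^*$ with $\bR$ and pick $\mu\in K$. Assignments on two closed invariant subspaces that agree on the intersection can be glued \cite[Proposition 2.8]{GM}. So for $A\in\ker\kappa_K$ there is an assignment $A_+$ which equals $A$ where $\Phi\ge\mu$ and vanishes where $\Phi\le\mu$. Then $A_+$ vanishes where $\Phi\le\sup K$, and $A-A_+$ vanishes where $\Phi\ge\inf K$. This proves (\ref{eq:tw}).

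Now let $d\ge2$. Fix $r>0$ and suppose that $A\in\A_T(M)$ vanishes on all old faces. For each critical face $C$, with $\xi=\xi(C)$, we will construct $B_C\in\K_\xi$ such that for all $N\in\U_{K_r}$
\begin{equation}\label{eq:bc}
B_C(N)=\begin{cases}A(N),&\text{if $N$ is new and }C(N)=C,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Then $A-\sum_CB_C$ vanishes on $\U_{K_r}$, and the theorem follows by running through the positive values of $\rho$ in increasing order.

{\it Step 1: the Euler class.} For the faces $N\subset C$ of rank at most one, put
\begin{equation}\label{eq:euler}
e(N):=\prod_{\beta\in D_N}\beta.
\end{equation}
As $d+1\ge3$, Lemma \ref{lem:indep} shows that $D_F\to D_N$ is bijective for these faces, so the family is compatible. By Proposition \ref{prop:cs}, applied to $C$ and the zero subspace, it extends to $e\in\A_T(C)$. For every face $N\subset C$, the polynomial $e(N)=e(F)|_{\t_N}$ takes the value $1$ at $\xi$, so it is not zero. If $\epsilon(N)=0$, then $\rk N\le d-1$ by (\ref{eq:rank}) and (\ref{eq:drop}). So $D_F\to D_N$ is again bijective by Lemma \ref{lem:indep}, and (\ref{eq:euler}) holds for such $N$ too.

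{\it Step 2: division by $e$.} Let $N\subset C$ be new. By (\ref{eq:old}), $A(N)$ vanishes on $\ker\beta$ for all $\beta\in D_N$. If $\epsilon(N)=0$, it follows that $e(N)$ divides $A(N)$. By Proposition \ref{prop:cs}(a) and restriction, the same is true for every new $N\subset C$. The quotients $A(N)/e(N)$ form a compatible family, because no $e(N)$ is zero. They thus define an element of $\A_T(C\cap M_{K_r})$.

The triple $(C,\q,K_r)$ satisfies $(*_{d+1})$, and $\dim\Phi(C)\le d-1$. By Theorem \ref{thm:surj} this element extends to $g\in\A_T(C)$. So $eg$ agrees with $A$ on all new faces contained in $C$.

{\it Step 3: extension to $M$.} Let $b=h_K(\xi)+r^2$ be the value of $\Psi^\xi$ on $C$. For each face $N$ that meets $\{\Psi^\xi\le b\}$, put
$$B_C(N):=\begin{cases}(eg)(N_\xi)|_{\t_N},&\text{if }N_\xi\subset C,\\0,&\text{otherwise.}\end{cases}$$
We check compatibility for $N\subset N'$. If $\Psi^\xi$ has the same minimum on both faces, then $N_\xi\subset N'_\xi$. These are connected subsets of $M^{\bR\xi}$, so both or neither lie in $C$, and compatibility is clear. If the minimum on $N'$ is smaller, it is less than $b$, so $B_C(N')=0$. We must then show that $B_C(N)$ vanishes on $\t_{N'}$, and we may assume $N_\xi\subset C$. Pick $F\subset N_\xi$. By (F4), some $\alpha\in W_F\cap L_{N'}$ is negative on $\xi$. It divides $e(F)$ and vanishes on $\t_{N'}$, as required.

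Since $b>h_K(\xi)$ and $d+1\ge3$, Assumption $(*_3)$ holds for the line $\bR\xi$ and the half-line $\{y\in(\bR\xi)^*\mid\langle y,\xi\rangle\le b\}$. By Theorem \ref{thm:surj}, $B_C$ extends to an assignment on $M$. It vanishes on every $F$ with $\Psi^\xi(F)<b$, so it lies in $\K_\xi$.

Finally, let $N\in\U_{K_r}$. Then $N$ meets $\{\Psi^\xi\le b\}$, because $h_{K_r}(\xi)=b$. By Lemma \ref{lem:new}(b)--(d), we have $N_\xi\subset C$ if and only if $N$ is new with $C(N)=C$. In that case $N_\xi$ is new, and $B_C(N)=A(N_\xi)|_{\t_N}=A(N)$ by Step 2. This proves (\ref{eq:bc}).
\end{proof}

Combining Theorems \ref{thm:surj} and \ref{thm:kernel} with \cite[Theorem 7.4]{GM}, we obtain a presentation for symplectic quotients.

\begin{corollary}
Let $Q\subset T$ be a $d$-dimensional subtorus and $\mu$ a regular value of $\Phi$. If $(*_{d+2})$ holds for $K=\{\mu\}$, there is an isomorphism of $S((\t/\q)^*)$-algebras
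$$\A_{T/Q}(\Phi^{-1}(\mu)/Q)\simeq\A_T(M)\Big/\sum_{\xi\in\q}\K_\xi.$$
\end{corollary}

\section{Necessary and sufficient conditions}\label{sec:sharp}

\subsection{The characterization}
Let $n:=\dim\Psi(M)$, which equals $\dim T$ if the action is effective.

\begin{theorem}\label{thm:main}
(a) For $1\le d<n$ the following are equivalent:
\begin{itemize}
\item[(i)] $\kappa_\mu$ is surjective for every $d$-dimensional subtorus $Q\subset T$ and every regular value $\mu$;
\item[(ii)] $\kappa_K$ is surjective for every subspace $\q\subset\t$ with $\dim\q\le d$ and every $K\subset\q^*$;
\item[(iii)] $c(M)>d+2$.
\end{itemize}

(b) For $1\le d\le n$ the following are equivalent:
\begin{itemize}
\item[(i)] formula (\ref{eq:tw}) holds for every $d$-dimensional subtorus $Q\subset T$ and every $K=\{\mu\}$ with $\mu$ regular;
\item[(ii)] formula (\ref{eq:tw}) holds for every subspace $\q\subset\t$ with $\dim\q\le d$ and every $K\subset\q^*$;
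\item[(iii)] $c(M)>d+1$.
\end{itemize}
\end{theorem}

There is also a version for a fixed subtorus. Call a $d$-dimensional subtorus $Q$ {\it generic} if, for each $F$, every linearly independent subset of $W_F$ with at most $d$ elements stays independent after restriction to $\q$. For a circle this means $M^Q=M^T$.

\begin{theorem}\label{thm:generic}
For a generic subtorus $Q$ of dimension $d\ge1$ the following are equivalent:
\begin{itemize}
\item[(i)] the assignment Kirwan map of every subtorus of $Q$, including $Q$, is surjective at all regular values;
\item[(ii)] $\kappa_K$ is surjective for every $K\subset\q^*$;
\item[(iii)] no $\xi\in\q$ is positive on all elements of a circuit with at most $d+2$ elements.
\end{itemize}
\end{theorem}

The obstructions come from the following lemma. The assignment used in part (a) is a delta class in the sense of \cite{GSZ}.

\begin{lemma}\label{lem:obstr}
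Let $Q$ be a subtorus of dimension $d\ge1$ and $\xi\in\q$. Let $\gamma_1,\ldots,\gamma_{d-1}\in W_F$ vanish on $\xi$ and have linearly independent restrictions to $\q$, and let $L$ be their span. Let $\alpha_1,\ldots,\alpha_s\in W_F$ be pairwise non-collinear and positive on $\xi$.

(a) If $s=3$ and, modulo $L$, the $\alpha_i$ are linearly dependent but pairwise independent, then $\kappa_\mu$ is not surjective for some regular value $\mu$.

(b) If $s=2$ and $\alpha_1,\alpha_2$ are collinear modulo $L$, then (\ref{eq:tw}) fails for some regular value $\mu$.
\end{lemma}

\begin{proof}
By (F4) there is $\delta>0$ such that $\Psi(F)+\delta\alpha\in\Psi(N(F,\bR\alpha))$ for all $\alpha\in W_F$. Let $\Sigma_i\subset\q^*$ be the $d$-simplex with vertices
$$\Phi(F),\qquad\Phi(F)+\delta\pi(\gamma_j)\ \ (1\le j\le d-1),\qquad\Phi(F)+\delta\pi(\alpha_i).$$
These simplices share a facet and lie on the same side of it, so their interiors have a common point. By Sard's theorem they have a regular value $\mu$ in common.

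The face $N_i:=N(F,L+\bR\alpha_i)$ has rank $d$. It belongs to $\U_\mu$, because $\Phi(N_i)\supset\Sigma_i$. Since $\mu$ is regular, $\t_p\cap\q=0$ for all $p\in\Phi^{-1}(\mu)$. So every face in $\U_\mu$ has rank at least $d$, and the $N_i$ are minimal in $\U_\mu$.

(a) Take one linear form from each collinearity class of non-zero restrictions of elements of $W_F$ to $\t_{N_1}$, and let $g$ be their product. Then $g$ is square-free, and by (F1) it vanishes on $\t_N$ for all $N\supsetneq N_1$. So $A(N_1):=g$ and $A(N):=0$ for $N\ne N_1$ is a compatible family on $\U_\mu$.

Suppose that $A$ extends to $M$. The polynomial $A(F)|_{L^\perp}$ vanishes on the distinct hyperplanes $\t_{N_2}$ and $\t_{N_3}$ of $L^\perp$, so it is divisible by the restriction of $\alpha_2\alpha_3$. On $\t_{N_1}$ the forms $\alpha_2$ and $\alpha_3$ are non-zero and proportional. Hence $g=A(F)|_{\t_{N_1}}$ is not square-free, a contradiction.

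(b) Let $\eta\in\q$ and $A\in\K_\eta$. Each $\Sigma_i$ has a vertex at which $\eta$ is at most $\langle\mu,\eta\rangle$. So for each $i$ there is $\alpha\in\{\gamma_1,\ldots,\gamma_{d-1},\alpha_i\}$ such that $A$ vanishes on $N(F,\bR\alpha)$, that is, such that $\alpha$ divides $A(F)$. Thus $A(F)$ is divisible by some $\gamma_j$ or by $\alpha_1\alpha_2$. In both cases $A(F)|_{L^\perp}$ is a multiple of $(\alpha_1|_{L^\perp})^2$. This property is then shared by all $A\in\sum_\eta\K_\eta$.

On the other hand, for each $N\in\U_\mu$ with $L_N\ne L_{N_1}$ we can choose $\lambda_N\in L_N\setminus L_{N_1}$, since $\rk N\ge d$. The polynomial $g:=\alpha_1\prod_N\lambda_N$ vanishes on $\t_N$ for all $N\in\U_\mu$, so $g\cdot1\in\ker\kappa_\mu$. But $g|_{L^\perp}$ is not a multiple of $(\alpha_1|_{L^\perp})^2$, because no $\lambda_N$ lies in $L+\bR\alpha_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
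A circuit $\{\alpha_1,\ldots,\alpha_k\}$ satisfies a relation $\sum a_i\alpha_i=0$, unique up to scaling, in which all $a_i$ are non-zero. By Gordan's theorem, finitely many vectors lie in an open half-space if and only if they satisfy no non-trivial relation with non-negative coefficients. So the circuit lies in an open half-space exactly when the $a_i$ do not all have the same sign.

If a circuit points towards some $K$, evaluation of its relation at the corresponding $\xi$ shows that both signs occur. Hence $c(M)>m$ implies $(*_m)$ for all $\q$ and $K$. In both parts, (iii) $\Rightarrow$ (ii) now follows from Theorems \ref{thm:surj} and \ref{thm:kernel}, the case $\q=0$ being trivial. Clearly (ii) $\Rightarrow$ (i).

To prove (i) $\Rightarrow$ (iii), set $s:=3$ in part (a) and $s:=2$ in part (b). If (iii) fails, there is a circuit $\{\alpha_1,\ldots,\alpha_k\}$ at some $F$ with $k\le d+s-1$ and $a_1>0>a_2$. The set $W_F$ spans a space of dimension $n\ge d+s-2$. So we can extend $\alpha_2,\ldots,\alpha_k$ to a linearly independent subset
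$$\{\alpha_2,\ldots,\alpha_s,\gamma_1,\ldots,\gamma_{d-1}\}\subset W_F,$$
where the $\gamma_j$ include $\alpha_{s+1},\ldots,\alpha_k$. Let $L$ be the span of the $\gamma_j$. Modulo $L$, the only relation among $\alpha_1,\ldots,\alpha_s$ is $\sum_{i\le s}a_i\alpha_i=0$, up to scaling. Its coefficients are non-zero and of both signs. By Gordan's theorem there is $\xi\in L^\perp$ which is positive on $\alpha_1,\ldots,\alpha_s$, and we may take it rational.

Choose rational $\xi_1,\ldots,\xi_{d-1}\in\t$ with $\gamma_i(\xi_j)=\delta_{ij}$. Then $\xi,\xi_1,\ldots,\xi_{d-1}$ span the Lie algebra of a $d$-dimensional subtorus $Q$. Lemma \ref{lem:obstr} applies to $Q$ and shows that (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
(iii) $\Rightarrow$ (ii). Suppose that a circuit $\Gamma$ with at most $d+2$ elements points towards $K$, by means of $\xi\in\q$. The elements of $\Gamma$ that vanish on $\xi$ form a proper subset, so they are independent. There are fewer than $d$ of them, since by genericity any $d$ of them would restrict to a basis of $\q^*$. Their restrictions to $\q$ are therefore independent, and a small perturbation of $\xi$ in $\q$ is negative on all of $\Gamma$. This contradicts (iii). So $(*_{d+2})$ holds and Theorem \ref{thm:surj} applies.

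(ii) $\Rightarrow$ (i). The level sets for subtori of $Q$ are of the form $M_K$, with $K$ an affine subspace of $\q^*$.

(i) $\Rightarrow$ (iii). Let $\Gamma$ be a circuit with $k\le d+2$ elements on which some element of $\q$ is positive. If $k\le d+1$, then $\pi$ is injective on the span of $\Gamma$. Carry out the construction in the previous proof with $s=3$ and with $k-2$ in place of $d$, so that the $\gamma_j$ are $\alpha_4,\ldots,\alpha_k$. The conditions on $\xi$ and the $\xi_j$ involve only their values on $\Gamma$, so these rational vectors can be chosen in $\q$. We get a subtorus of $Q$ that violates (i).

If $k=d+2$, any $d$ elements of $\Gamma$ restrict to a basis of $\q^*$. The cone generated by $\pi(\Gamma)$ is pointed and $d$-dimensional. Choose a facet, with inner normal $\xi\in\q$. Exactly $d-1$ elements of $\Gamma$ vanish on $\xi$, and the other three are positive on it. Since $\Gamma$ is a circuit, Lemma \ref{lem:obstr}(a) applies to $Q$, and again (i) fails.
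\end{proof}

\subsection{Examples}
All of the following actions have circuits, so none of them satisfies the hypothesis of \cite[Theorem 8.3]{GM}.

\begin{example}
Let $\dim T=n\ge2$ and $l>n$, and let $\chi_1,\ldots,\chi_l$ be characters of $T$, any $n$ of which are linearly independent. Let $X_1,\ldots,X_l$ be compact connected symplectic manifolds with non-trivial Hamiltonian circle actions, and let $T$ act on $M=X_1\times\cdots\times X_l$ through the $\chi_i$. The action is not GKM as soon as some $X_i$ has dimension greater than two.

Every weight is a multiple of some $\chi_i$, so every circuit has $n+1$ elements. Over a vertex of $\Psi(M)$ the weights lie in an open half-space and include a multiple of each $\chi_i$. Thus $c(M)=n+1$. The assignment Kirwan map is onto for all subtori of dimension at most $n-2$ and all values. It fails to be onto for some subtorus of dimension $n-1$ and some regular value.
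\end{example}

\begin{example}
Let the maximal torus of ${\rm SU}(m)$ act on the Grassmannian $M$ of $k$-planes in $\bC^m$, where $2\le k\le m-2$. The weights at a fixed point are the $e_j-e_i$ with $i\in I$ and $j\notin I$, for a suitable subset $I\subset\{1,\ldots,m\}$. They lie in an open half-space, and the circuits correspond to the cycles of a complete bipartite graph. So $c(M)=4$. Surjectivity holds for all circles, generic or not, at all values, and it fails for some two-dimensional subtorus. Formula (\ref{eq:tw}) holds for all subtori of dimension two and fails for some subtorus of dimension three.
\end{example}

\begin{example}
This example shows the role of the signs. Let $\alpha,\beta$ be a basis of the weight lattice of $T^2$, and let $T^2$ rotate the factors of $(\bC P^1)^3$ with weights $\alpha,\alpha,\beta$. Let $M$ be a small equivariant symplectic blow-up at a fixed point with weights $\alpha,-\alpha,\beta$. The three new fixed points have the weights
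$$\{\alpha,\,-2\alpha,\,\beta-\alpha\},\qquad\{-\alpha,\,2\alpha,\,\beta+\alpha\},\qquad\{\beta,\,\alpha-\beta,\,-\alpha-\beta\}.$$
The last set is the only circuit of $M$. Its relation $2\beta+(\alpha-\beta)+(-\alpha-\beta)=0$ has positive coefficients, so $c(M)=\infty$. Hence $\kappa_K$ is onto and (\ref{eq:tw}) holds for all $\q$ and $K$, although one fixed point has three pairwise non-collinear weights in a plane.
\end{example}

\begin{example}
Genericity cannot be dropped from Theorem \ref{thm:generic}. Let $T^2$ act on $\bC P^3$ by
$$(s,t).[z_0:z_1:z_2:z_3]=[z_0:sz_1:tz_2:stz_3],$$
so that the moment polytope is a square, and let $Q=\{1\}\times S^1$. Each circuit contains a weight that vanishes on $\q$, so condition (iii) of Theorem \ref{thm:generic} holds. The faces of rank one are the six spheres over the sides and diagonals of the square. The assignments of polynomial degree one on $\bC P^3$ are therefore given by $F\mapsto u+a\Psi(F)$, with $u\in\t^*$ and $a\in\bR$, and form a space of dimension three. A non-empty regular level set meets four of the spheres and no fixed point, so its assignments of degree one form a space of dimension four. Thus $\kappa_\mu$ is not onto. This is why circuits with weights vanishing on $\xi$ are taken into account in Assumption $(*_m)$.
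\end{example}

\begin{remark}
The equivalences of this section concern families of reductions. For a single pair $(Q,\mu)$, Assumption $(*_{d+2})$ is sufficient for surjectivity but not necessary. For instance, if $Q=T$ and $\mu\in\Psi(M)$ is regular, then $\A_T(\Psi^{-1}(\mu))=\bR$, and $\kappa_\mu$ is onto whatever the weights are.
\end{remark}

\end{document}
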